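\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{toyoda}[lemma]{Toyoda's theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\parit}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{Toyoda's theorem by counting signs and sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We simplify the proof that a 5-point metric space with $\CAT(0)$ comparison
is isometric to the vertex set of a Euclidean $\CAT(0)$ simplicial complex.
\end{abstract}

\section{Introduction}

Let $p,q,x,y$ be points of a metric space $P$, and write $|p-q|_P$ for the distance.
Draw plane triangles $[\tilde p\tilde x\tilde y]$ and $[\tilde q\tilde x\tilde y]$
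with the same side lengths as the triples $p,x,y$ and $q,x,y$;
they are called \emph{model triangles}.
The space $P$ satisfies \emph{$\CAT(0)$ comparison} if
\[|p-q|_P\le|\tilde p-\tilde z|+|\tilde z-\tilde q|\]
for all choices of $p,q,x,y$ and all $\tilde z\in[\tilde x\tilde y]$.
Every subset of a length $\CAT(0)$ space has this property.
For five points there is a converse.

\begin{toyoda}\label{thm:main}
Every 5-point metric space $P$ with $\CAT(0)$ comparison has a distance-preserving
embedding into a length $\CAT(0)$ space $X$.

Furthermore, one can take for $X$ a subcomplex of the 4-simplex with a Euclidean metric
on each of its simplices, so that $P$ goes to the five vertices.
\end{toyoda}

The first part is due to Tetsu Toyoda \cite{toyoda}.
Nina Lebedeva and Anton Petrunin \cite{LP} found a much shorter proof and added the second part.
They place $P$ in Minkowski space and take for $X$ one side of the boundary of its convex hull.
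To choose the side, they classify 5-point configurations in $\RR^3$.
To show that $X$ is $\CAT(0)$, they use a theorem of Anatolii Milka \cite{milka}
on convex spacelike hypersurfaces (see also \cite{CDM} for the polyhedral case).
They sketch its proof by smooth approximation, followed by a collapse of lightlike segments.

We keep their construction, but replace both steps by counting.
The side is chosen by the signs of five numbers, which cannot include three pluses and three minuses.
For the curvature, we show that a geodesic in $X$ with at most one break
is the only geodesic between its ends.
If $X$ were not $\CAT(0)$, it would contain a cone with total angle less than $2\pi$.
Since $X$ has five vertices, this cone splits into four sectors, each lying in a simplex.
Two adjacent sectors cover half of the cone,
and this produces a nonunique geodesic with at most one break.

The argument uses neither Milka's theorem nor any smoothing, limits, or pseudometrics;
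in particular, all simplices of our complex are nondegenerate.

\parbf{Prerequisites.}
By a \emph{geodesic} we mean a shortest path parametrized by $[0,1]$ with constant speed.
We need three textbook facts about a finite connected Euclidean simplicial complex $X$
with its length metric.
\begin{enumerate}
\item[(A)] Any two points of $X$ are joined by a geodesic,
and every geodesic consists of finitely many line segments, each lying in a simplex
\cite[Chapter I.7]{BH}.
\item[(B)] Near an interior point of a $j$-simplex with link $\Lambda$,
the space $X$ is naturally isometric to a neighborhood of the origin in
$\RR^j\times\operatorname{Cone}\Lambda$ \cite[Chapter I.7]{BH}.
\item[(C)] (Gromov's link criterion.)
If $X$ is simply connected but not $\CAT(0)$, then the link of some nonempty simplex
contains an isometrically embedded circle of length less than $2\pi$.
This is \cite[II.5.4]{BH}, applied to $X$ and then successively to its links.
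\end{enumerate}

\section{Signs of timelike vectors}

Let $P=\{p_1,\dots,p_5\}$ be as in the theorem.
Denote by $e_1,\dots,e_5$ the standard basis of $\RR^5$,
and by $V$ the hyperplane of vectors with zero sum of coordinates.
The \emph{associated form} \cite{petrunin} is the quadratic form on $V$ given by
\[W(v)=-\sum_{i<j}v_iv_j\,|p_i-p_j|_P^2;\]
thus $W(e_i-e_j)=|p_i-p_j|_P^2$.
Like any quadratic form, it satisfies
\begin{equation}\label{eq:quad}
W((1-s)u+sv)=(1-s)W(u)+sW(v)-s(1-s)W(u-v).
\end{equation}
The next statement is a way to write the weighted quadruple inequalities
of Mikhail Gromov \cite{gromov} and Karl-Theodor Sturm \cite{sturm}.

\begin{observation}\label{obs:signs}
If $v\in V$ has at most two positive and at most two negative coordinates, then $W(v)\ge0$.
\end{observation}

\begin{proof}
Assume $v\ne0$.
After rescaling and renumbering, $v=(1-s)e_1+se_2-z$ with $s\in[0,1]$ and $z\in[e_3e_4]$.
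Consider the model triangles $[\tilde p_1\tilde p_3\tilde p_4]$ and $[\tilde p_2\tilde p_3\tilde p_4]$.
Let $\alpha$ and $\beta$ be the distances from $\tilde p_1$ and $\tilde p_2$
to the point of $[\tilde p_3\tilde p_4]$ that corresponds to $z$.
By \eqref{eq:quad}, $W(e_1-z)=\alpha^2$ and $W(e_2-z)=\beta^2$.
The comparison says that $|p_1-p_2|_P\le\alpha+\beta$, so
\[W(v)\ge(1-s)\alpha^2+s\beta^2-s(1-s)(\alpha+\beta)^2=((1-s)\alpha-s\beta)^2.\qedhere\]
\end{proof}

We also use the letter $W$ for the form $\langle v,v\rangle=v_1^2+\dots+v_k^2-v_0^2$
on the Minkowski space $\RR^{k,1}$; the coordinate $v_0$ is called \emph{time}.
The closed future cone
\[C=\{\,v\in\RR^{k,1}: W(v)\le0,\ v_0\ge0\,\}\]
is convex, and it defines a partial order: $x\preceq y$ if $y-x\in C$.
Two points $x$ and $y$ are comparable exactly when $W(x-y)\le0$.

\begin{lemma}\label{lem:model}
Suppose $P$ is not isometric to a subset of a Euclidean space.
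Then $P$ can be identified with a set that affinely spans some $\RR^{k,1}$,
so that $W(p-q)=|p-q|_P^2$ for $p,q\in P$,
and the convex hull $K$ of $P$ has the following property:
\begin{equation}\label{eq:star}
\text{if $p,q\in P$, $m\in[pq]$, $x\in K$, and $x\preceq m$, then $W(m-x)=0$.}\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
By assumption, the set $N=\{v\in V:W(v)<0\}$ is nonempty.
Let $N^+$ consist of the vectors in $N$ with at least three positive coordinates.
The open sets $N^+$ and $-N^+$ cover $N$ by \ref{obs:signs},
and they are disjoint since $3+3>5$.
Hence no path in $N$ runs from a vector to its opposite,
and so $W$ cannot be negative definite on a plane.

It follows that there is a linear surjection $f\colon V\to\RR^{k,1}$ that preserves $W$.
The set $N$ is the union of two convex sets $\pm f^{-1}(\operatorname{Int}C)$.
Changing the sign of $f$ if necessary, we get $f^{-1}(\operatorname{Int}C)=N^+$.
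Identify $p_i$ with $f(e_i-e_5)$.
In \eqref{eq:star}, the vector $m-x$ is the image of a vector with at most two positive coordinates.
Therefore it lies in $C$, but not in $\operatorname{Int}C$.
\end{proof}

\section{Bottom of a polytope}\label{sec:bottom}

In this section and the next, $K$ is any triangulated convex polytope in $\RR^{k,1}$.
Its \emph{bottom} $X$ is the set of points of $K$ that are minimal with respect to $\preceq$.
For each $y\in K$ there is $x\in X$ with $x\preceq y$;
to find it, minimize time on $K\cap(y-C)$.

\begin{observation}\label{obs:complex}
The bottom $X$ is a subcomplex of $K$, and $W(x-y)>0$ for distinct $x,y\in X$.
\end{observation}

\begin{proof}
Suppose that a point $y$ of a simplex $F$ is not minimal;
that is, $y-c\in K$ for some nonzero $c\in C$.
Any interior point of $F$ can be written as $x=\lambda y+(1-\lambda)z$
with $z\in F$ and $0<\lambda\le1$.
Then $x-\lambda c\in K$, so $x$ is not minimal either.
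This proves the first statement.
The second holds because distinct minimal points are incomparable.
\end{proof}

Thus $W$ makes every simplex of $X$ a nondegenerate Euclidean simplex.
We denote the resulting length metric by $|x-y|_X$.

We will use two properties of a vector $c\in C$.
First, if $c'\in C$, then $\langle c,c'\rangle\le0$, and hence $W(c+c')\le W(c)$.
Second, for small $\varepsilon>0$,
\begin{equation}\label{eq:tilt}
\langle c,w\rangle<0
\quad\Longrightarrow\quad
W(c+\varepsilon w)<W(c)\quad\text{and}\quad c+\varepsilon w\in C;
\end{equation}
the inclusion holds since $c\ne0$, so that $c$ has positive time.

The following map behaves like the closest-point projection to a convex set.
It is a version of the retraction to the initial singularity of a flat spacetime,
studied by Francesco Bonsante \cite{bonsante}.

\begin{lemma}\label{lem:proj}
For each $m\in K$, the function $x\mapsto W(m-x)$ has a unique minimum point $r(m)$ on $X$.
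The map $r\colon K\to X$ is a continuous retraction, and
\[r(m)\preceq m,\qquad \langle m-r(m),\,y-r(m)\rangle\le0\quad\text{for all }y\in K.\]
\end{lemma}

\begin{proof}
Let $x$ be a minimum point.
If $y\in K$ and $y\preceq m$, then
\begin{equation}\label{eq:min}
W(m-x)\le W(m-y).
\end{equation}
Indeed, there is $x'\in X$ with $x'\preceq y$, and $W(m-x')\le W(m-y)$.
Taking $y=m$, we see that $x$ and $m$ are comparable.
Since $x\in X$, we get $x\preceq m$.

Suppose $\langle m-x,y-x\rangle>0$ for some $y\in K$.
Then by \eqref{eq:tilt}, with $c=m-x$ and $w=x-y$,
the point $x+\varepsilon(y-x)$ violates \eqref{eq:min}.
This proves the inequality in the lemma.
It gives $W(m-y)\ge W(m-x)+W(y-x)$, so the minimum point is unique by \ref{obs:complex}.
Uniqueness and compactness of $X$ imply that $r$ is continuous.
Finally, $r$ fixes $X$ pointwise, again by \ref{obs:complex}.
\end{proof}

In particular, $X$ is contractible.

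\begin{corollary}\label{cor:chord}
$|a-b|_X^2\le W(a-b)$ for any $a,b\in X$.
\end{corollary}

\begin{proof}
For a simplex $F$ of $X$, let $\pi_F$ be the orthogonal projection to its affine hull;
it is well defined since $F$ is Euclidean.
If $r(m)$ is an interior point of $F$, then the inequality in \ref{lem:proj} gives $r(m)=\pi_F(m)$.

Set $m(t)=(1-t)a+tb$.
The path $\gamma=r\circ m$ runs from $a$ to $b$ in $X$,
and at each moment it agrees with one of the finitely many affine maps $\pi_F\circ m$.
Two distinct affine maps agree for at most one $t$.
By continuity, $[0,1]$ splits into finitely many intervals,
on each of which $\gamma=\pi_F\circ m$ for a fixed $F$.
There $\gamma'$ is an orthogonal projection of $b-a$,
so $W(\gamma')=\langle\gamma',b-a\rangle$.
Hence
\[|a-b|_X^2\le\int_0^1W(\gamma')\,dt=\int_0^1\langle\gamma',b-a\rangle\,dt=W(b-a).\qedhere\]
\end{proof}

\section{Breaks of geodesics}\label{sec:breaks}

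By (A), a geodesic $\gamma$ in $X$ is a polygonal path in $\RR^{k,1}$.
We say that it has a \emph{break} at $t\in(0,1)$
if the \emph{jump} $\mu=\gamma'(t+)-\gamma'(t-)$ is nonzero.
The next statement is a polyhedral form of Liberman's lemma; compare \cite{milka}.

\begin{lemma}\label{lem:jump}
Let $\mu$ be the jump of a geodesic $\gamma$ at $t$.
Then $\mu\in C$, and $\langle\mu,y-\gamma(t)\rangle\le0$ for all $y\in K$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, set $a=\gamma(t-\varepsilon)$, $b=\gamma(t+\varepsilon)$, and
$m=\frac12(a+b)=\gamma(t)+\frac\varepsilon2\mu$.
By \ref{cor:chord} and the triangle inequality, any $z\in X$ satisfies
\[W(a-z)+W(b-z)\ge|a-z|_X^2+|b-z|_X^2\ge\tfrac12|a-b|_X^2,\]
with equalities for $z=\gamma(t)$.
The left-hand side equals $2W(m-z)+\frac12W(a-b)$.
Therefore $r(m)=\gamma(t)$, and it remains to apply \ref{lem:proj}.
\end{proof}

\begin{corollary}\label{cor:below}
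If $\gamma$ is a geodesic from $a$ to $b$, then $\gamma(t)\preceq(1-t)a+tb$ for all $t$.
In particular, a line segment that lies in $X$ is the only geodesic between its ends.
\end{corollary}

\begin{proof}
Let $t_i$ be the breaks of $\gamma$, and let $\mu_i\in C$ be the jumps. Then
\[(1-t)a+tb-\gamma(t)=\sum_i\min\{t(1-t_i),\,t_i(1-t)\}\,\mu_i,\]
since both sides are piecewise affine, vanish at $0$ and $1$, and have the same jumps.
The right-hand side lies in $C$.
If $[ab]\subset X$, then each point $(1-t)a+tb$ is minimal, so it coincides with $\gamma(t)$.
\end{proof}

\begin{corollary}\label{cor:one-break}
A geodesic with at most one break is the only geodesic between its ends.
\end{corollary}

\begin{proof}
Let $\gamma$ be a geodesic of length $L$ that is affine on $[0,s]$ and on $[s,1]$,
and set $z=\gamma(s)$.
Given a geodesic $\eta$ with the same ends, consider the function
\[h(t)=W(\eta(t)-z)-L^2(t-s)^2.\]
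Note that $h(0)=h(1)=0$.
Since $W(\eta')=L^2$, the function $h$ is affine between the breaks of $\eta$.
At a break $t$ with jump $\mu$, its slope changes by $2\langle\mu,\eta(t)-z\rangle$,
which is nonnegative by \ref{lem:jump}.
So $h$ is convex, and $W(\eta(s)-z)=h(s)\le0$.
By \ref{obs:complex}, $\eta(s)=z$, and then $\eta=\gamma$ by \ref{cor:below}.
\end{proof}

\section{Assembling the proof}

\begin{proof}[Proof of \ref{thm:main}]
Place $P$ in a Euclidean space if possible, and in $\RR^{k,1}$ as in \ref{lem:model} otherwise.
Triangulate its convex hull $K$ so that the vertex set is exactly $P$:
start with a triangulation that uses only the extreme points,
and make a stellar subdivision at each remaining point of $P$.
Having five vertices, this complex is isomorphic to a subcomplex of the 4-simplex.

In the Euclidean case, take $X=K$.
Otherwise, let $X$ be the bottom of $K$.
By \ref{obs:complex}, it is a subcomplex with Euclidean simplices.
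Three things remain to be checked.

\parit{The bottom contains $P$.}
Let $p\in P$, and suppose that $c=p-r(p)\in C$ is nonzero.
By \eqref{eq:star}, $W(c)=0$, so \ref{lem:proj} gives
\[\langle c,q-p\rangle=\langle c,q-r(p)\rangle\le0\quad\text{for all }q\in P.\]
Since $P$ spans $\RR^{k,1}$, the inequality is strict for some $q$.
By \eqref{eq:tilt}, the points $m=p+\varepsilon(q-p)$ and $x=r(p)$ violate \eqref{eq:star}.

\parit{The inclusion preserves distances.}
Let $\gamma$ be a geodesic from $p\in P$ to $q\in P$, and set $\delta(t)=(1-t)p+tq-\gamma(t)$.
By \ref{cor:below} and \eqref{eq:star}, $W(\delta(t))=0$ for all $t$.
Differentiating twice, we get $W(\delta')=0$ between the breaks.
Since $\delta(0)=\delta(1)=0$,
\begin{align*}
|p-q|_X^2&=\int_0^1W(q-p-\delta')\,dt\\
&=W(q-p)-2\int_0^1\langle q-p,\delta'\rangle\,dt=|p-q|_P^2.
\end{align*}

\parit{The bottom is $\CAT(0)$.}
Suppose not.
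Since $X$ is contractible, (C) provides an isometrically embedded circle $\sigma$
of length $\ell<2\pi$ in the link $\Lambda$ of some simplex.
By (B), a small disc around the tip of $\operatorname{Cone}\sigma$
is isometrically embedded in $X$.
An arc of $\sigma$ of length at most $\ell/2$ determines a flat sector of this disc
with angle less than $\pi$.
The chord of this sector is a geodesic in $X$; we call it the \emph{chord of the arc}.
Note that the arc lies in a simplex of $\Lambda$
if and only if its chord lies in the corresponding simplex of $X$.

If two points of $\sigma$ lie in one simplex of $\Lambda$, then so does a shortest arc between them;
to see this, apply \ref{cor:below} to its chord.
Thus $\sigma$ meets each simplex of $\Lambda$ in a connected set.

Let us show that $\sigma$ is covered by at most four arcs, each lying in a simplex.
The link $\Lambda$ has at most four vertices.
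If it is a graph, then $\sigma$ is a cycle with at most four edges.
Otherwise $\Lambda$ contains a triangle $T$,
and it suffices to check that $\Lambda$ has at most four maximal simplices.
This is clear if $\Lambda$ is a solid tetrahedron.
If it is not, then all maximal simplices other than $T$ contain the fourth vertex.
So they meet $T$ in faces none of which contains another, and there are at most three such faces.

Shortening or subdividing these arcs, we cut $\sigma$ into exactly four consecutive arcs,
each lying in a simplex.
Either the first two or the last two have total length at least $\ell/2$,
so their union contains a half of $\sigma$.
The chord of this half consists of at most two pieces, each lying in a simplex of $X$.
By \ref{cor:below}, the pieces are straight, so the chord has at most one break.
But the chord of the other half of $\sigma$ is a different geodesic with the same ends.
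This contradicts \ref{cor:one-break}.
\end{proof}

\section{Remarks}

The complex in \cite{LP} contains all ten edges,
but in general it carries only a pseudometric, and some of its simplices may collapse.
We avoid this by using the closed cone $C$ in the definition of the bottom.
As a result, some edges may be absent.
This has to happen, for example, if one point of $P$ lies between two others.

Sections \ref{sec:bottom} and \ref{sec:breaks} put no restriction on the dimension
or on the number of vertices.
The number five is essential in two places:
the count of signs in \ref{lem:model}, and the count of arcs in the last step.
For six points the theorem fails, by an example of Lebedeva; see \cite[Section 1]{LP}.
For arbitrary finite metric spaces, Lebedeva and Petrunin \cite{LP-finite} recently showed
that embeddability into a geodesic $\CAT(0)$ space is algorithmically undecidable.

\end{document}
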